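\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large \bf The Spin-Dependent Structure Functions\\[2mm]
of the Deuteron without a Model Wave Function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the inverse problem for the covariant convolution formulae of the
deuteron. The kernels of $F_2^D$ and $b_2^D$, two functions measurable with an
unpolarized beam, are shown to determine the whole relativistic
deuteron--nucleon vertex, including its negative-energy components. They
therefore fix the nuclear corrections to $g_1^D$ and $h_1^D$, so that in this
approximation the neutron function $g_1^n$ is determined with no model of the
nuclear force. We also prove a stability estimate, obtain exact identities
among the kernels, and correct the sum rule for $b_2^D$.
\end{abstract}

\section{Brief introduction}

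Khanna and Umnikov~\cite{ku} expressed the deuteron structure functions (SF)
$g_1^D$, $b_{1,2}^D$ and $h_1^D$ through those of the nucleon and a
Bethe-Salpeter (BS) amplitude. They posed the extraction of $g_1^n$ as an
integral equation whose kernel is supplied by a model. Other work has added
off-shell and finite-$Q^2$ corrections~\cite{mpt}, an efficient iterative
solution~\cite{kmk}, and light-front wave functions~\cite{cw,cao}. In all these
treatments of inclusive scattering the kernel is still computed from a chosen
$NN$ interaction. Is such a choice necessary?

We show that, in the convolution approximation of ref.~\cite{ku}, it is not.
First, the unpolarized and tensor kernels determine all four components of the
vertex, and hence the kernel of $g_1^D$. Second, this determination is stable:
an error $\varepsilon$ in the two input kernels and their slopes produces an
error of order $\varepsilon\ln(1/\varepsilon)$, apart from a high-momentum tail
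which the input itself bounds. Third, the same method gives the kernel of
$h_1^D$ and the exact integral of $b_2^D$. Contrary to one of the conclusions of
ref.~\cite{ku}, covariance does not make this integral vanish.

Two older ideas are close to ours. Rotational symmetry is used to recover a
three-dimensional distribution from a longitudinal one in
$y$-scaling~\cite{west}, and in the covariant parton model, where it also
relates transversity to helicity for on-shell quarks~\cite{zavada}. In deuteron
breakup with only $S$ and $D$ waves, the tensor analyzing power and the
polarization transfer lie on a circle~\cite{kps}, a relation which the
relativistic $P$ waves break~\cite{il}. Here the struck nucleon is off shell,
the $P$ waves are arbitrary, and the spectator is not observed. To our knowledge
the inverse problem has not been solved in this setting.

\section{Spin-dependent SFs of the deuteron}

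\subsection{Basic formulae}

We work in the Bjorken limit and in the deuteron rest frame. As in the
calculations behind ref.~\cite{ku}, the triangle graph is evaluated at the pole
of the spectator (eqs.~(3.21) and (3.27) of ref.~\cite{ukk}). The spectator has
momentum $p_2=(\omega,-{\bf p})$, with $\omega=\sqrt{m^2+{\bf p}^2}$, and spin
projection $s$. The struck nucleon has $p_1=(M_D-\omega,{\bf p})$. The BS vertex
$\Gamma_M$ for deuteron spin projection $M$ enters only through the Dirac spinor
\[
\chi_{Ms}({\bf p})=[4(2\pi)^3M_D\,\omega]^{-1/2}\,
(\hat p_1-m)^{-1}\,\Gamma_M\,{\cal C}\,\bar u_s^T(p_2),
\]
where ${\cal C}$ is the charge conjugation matrix. For a Dirac matrix $O$ put
\begin{equation}
f_M[O](y)=\sum_s\int d^3p\;
\delta\Big(y-\frac{M_D-\omega+p_3}{m}\Big)\,\bar\chi_{Ms}O\chi_{Ms}.
\label{def}
\end{equation}
With $\gamma^+=\gamma^0+\gamma^3$, the four leading-twist kernels are
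\begin{align*}
f_U&=\tfrac23 f_1[\gamma^+]+\tfrac13 f_0[\gamma^+], &
f_T&=f_1[\gamma^+]-f_0[\gamma^+],\\
f_L&=f_1[\gamma^+\gamma_5], &
f_\perp&=f_{M_x=1}[\gamma^+\gamma^1\gamma_5].
\end{align*}
Let $y_0=M_D/m$ and $x=Q^2/(2m\nu)$, and let $N$ denote the average of proton
and neutron. The deuteron SFs per nucleon are
\begin{align}
F_2^D(x)&=\int_x^{y_0}\!dy\,f_U(y)F_2^N(x/y), &
b_2^D(x)&=\int_x^{y_0}\!dy\,f_T(y)F_2^N(x/y),\label{conv1}\\
g_1^D(x)&=\int_x^{y_0}\!\frac{dy}{y}f_L(y)\,g_1^N(x/y), &
h_1^D(x)&=\int_x^{y_0}\!\frac{dy}{y}f_\perp(y)\,h_1^N(x/y).\label{conv2}
\end{align}
The sign of $b_2^D$ is that of ref.~\cite{ku}. For $h_1$ we use the
leading-twist operator of ref.~\cite{jj}. Eq.~(\ref{def}) defines the kernels
for all $y<y_0$, although only $y>0$ enters the SFs.

\subsection{Kernels in terms of four amplitudes}

Write $|{\bf p}|=m\sinh r$, let $\theta$ and $\phi$ be the angles of ${\bf p}$,
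and put
\[
c=\cos\theta,\qquad t_\pm=(1\pm c)/2 .
\]
Split $\chi$ into Weyl spinors $\chi_R$ and $\chi_L$, and quantize all spins
along ${\bf p}$. Then $\chi_R$ is described by four functions
$\psi_{\sigma s}(r)$, with $\sigma,s=\pm\frac12$ and deuteron projection
$\sigma+s$.

The upper Dirac components, proportional to $\chi_R+\chi_L$, contain the $S$ and
$D$ waves. The lower ones, proportional to $\chi_R-\chi_L$, contain the two $P$
waves. Reversing all projections multiplies a wave of orbital momentum $l$ and
spin $S$ by $(-1)^{1-S}(-1)^{l+S-1}=(-1)^l$. Hence $\chi_L$ is described by
$\psi_{-\sigma,-s}$. We define
\begin{equation}
\alpha_\pm=\sqrt{4\pi m^3\cosh r}\;\psi_{\pm\pm},\qquad
\beta_\pm=\sqrt{8\pi m^3\cosh r}\;\psi_{\pm\mp}.
\end{equation}
These functions are real, and are equivalent to the four invariant functions of
the vertex~\cite{bc,bg}.

From now on a {\em vertex} means any four real continuous functions with
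\begin{equation}
\alpha_+(0)=\alpha_-(0)=\beta_+(0)=\beta_-(0)>0,\qquad
\int_0^\infty\!dr\,\sinh^2r\sum_\pm(\alpha_\pm^2+\beta_\pm^2)<\infty .
\label{vertex}
\end{equation}
The first condition says that the $S$ wave, the only one present at
${\bf p}=0$, does not vanish there. It also fixes the overall sign. The second
says that the norm is finite. No dynamical equation is imposed.

A vertex is {\em analytic} if the four functions are real-analytic for $r>0$.
This is the usual situation. The invariant functions obey dispersion relations
in $p_1^2$ with cuts above $m^2$~\cite{bc}, whereas here
$p_1^2\le(M_D-m)^2<m^2$.

We now rotate to the $z$ axis, keeping $s$ quantized along ${\bf p}$:
\[
(\chi_R)_{\sigma'}=e^{i(M-\sigma')\phi}\sum_\sigma
d^{1/2}_{\sigma'\sigma}(\theta)\,d^1_{M,\sigma+s}(\theta)\,\psi_{\sigma s},
\]
and similarly for $\chi_L$. The operators $\gamma^+$ and $\gamma^+\gamma_5$ give
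$2(|\chi_{R\uparrow}|^2\pm|\chi_{L\downarrow}|^2)$, and
$\gamma^+\gamma^1\gamma_5$ gives
$4\,{\rm Re}\,\chi_{R\uparrow}^*\chi_{L\downarrow}$. Denote by $R_M$ and $L_M$
the values of $\chi_{R\uparrow}$ and $\chi_{L\downarrow}$ at $\phi=0$,
multiplied by $\sqrt{4\pi m^3\cosh r}$ and written as vectors with components
$s=(+,-)$. With
\[
U_\pm=t_\pm\alpha_\pm+t_\mp\beta_\mp,\qquad
V_\pm=2t_\pm\alpha_\pm\mp c\,\beta_\mp,
\]
the $d$-functions give
\begin{align*}
R_1&=\big(\sqrt{t_+}\,U_+,\;-\sqrt{t_-}\,U_-\big),\qquad
R_0=\tfrac1{\sqrt2}\big(\sqrt{t_-}\,V_+,\;\sqrt{t_+}\,V_-\big),\\
R_{-1}&=\big(\sqrt{t_+}\,t_-(\alpha_+-\beta_-),\;
-\sqrt{t_-}\,t_+(\alpha_--\beta_+)\big),\\
L_{-M}&=(-1)^M\big(R_M^-,\;-R_M^+\big).
\end{align*}

Integrating the $\delta$-function in (\ref{def}) over $c$, we find for each
kernel
\begin{equation}
f_i(y)=\int_{|c|\le1}dr\,\sinh r\;Q_i(r,c),\qquad
c=\frac{y-y_0+\cosh r}{\sinh r}.
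\label{rep}
\end{equation}
In terms of $q_M=|R_M|^2$,
\[
Q_U=\tfrac23(q_1+q_0+q_{-1}),\qquad Q_T=q_1+q_{-1}-2q_0,\qquad Q_L=q_1-q_{-1}.
\]
The state with $M_x=1$ is $\frac12(|1\rangle+\sqrt2\,|0\rangle+|{-1}\rangle)$.
The azimuthal integral keeps only the products $R_M\cdot L_{M-1}$, so
\[
Q_\perp=\tfrac1{\sqrt2}(R_1\cdot L_0+R_0\cdot L_{-1})=t_+U_+V_-+t_-U_-V_+ .
\]
Multiplying out, and writing $X=\alpha_+\beta_--\alpha_-\beta_+$, we obtain
\begin{align}
Q_U&=\tfrac13\sum_\pm t_\pm(2\alpha_\pm^2+\beta_\pm^2),\label{QU}\\
Q_T&=P_2(c)\sum_\pm t_\pm(\alpha_\pm^2-\beta_\pm^2)+\tfrac32\,c(1-c^2)X,
\label{QT}\\
Q_L&=c\,(t_+\alpha_+^2-t_-\alpha_-^2)
+2t_+t_-(\alpha_+\beta_-+\alpha_-\beta_+),\label{QL}\\
Q_\perp&=t_+^2\alpha_+\beta_++t_-^2\alpha_-\beta_-+2t_+t_-\alpha_+\alpha_- ,
\label{QP}
\end{align}
where $P_2$ is the Legendre polynomial. No expansion in $|{\bf p}|/m$ has been
made. Since $|Q_L|\le q_1+q_{-1}$ and $|Q_\perp|\le\sqrt{2q_1q_0}$, we also have
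\begin{equation}
|Q_L|,\ |Q_\perp|\le\tfrac32\,Q_U .
\label{pos}
\end{equation}

A vertex with only positive-energy components $u$ and $w$, normalized by
$\int dp\,p^2(u^2+w^2)=1$, has
\begin{equation}
\alpha_\pm=\sqrt{m^3/2}\;e^{\pm r/2}\,(u-w/\sqrt2),\qquad
\beta_\pm=\sqrt{m^3/2}\;e^{\pm r/2}\,(u+\sqrt2\,w).
\label{uw}
\end{equation}
As a check, set $e^{\pm r/2}\to1$. Then $Q_T$ and $Q_L$ become $m^3/2$ times
$-\frac32P_2\,w(2\sqrt2u+w)$ and $u^2-\frac12w^2+P_2\,w(w-\sqrt2u)$. These are
the nonrelativistic densities (2.15) and (2.16) of ref.~\cite{ukk}.

\section{Neutron SF $g_1^n$ from the deuteron}

\subsection{Inversion formulae}

Nucleons with a given $r$ populate the window $y_-(r)\le y\le y_+(r)$, where
$y_\pm=y_0-e^{\mp r}$. The windows grow with $r$. Each kernel supplies two
functions of $r$, its values at the ends of the window:
\[
f^\pm(r)=f(y_\pm(r)),\qquad f^e=\tfrac12(f^++f^-),\qquad f^o=\tfrac12(f^+-f^-).
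\]
A prime will mean $d/dr$. The following quantities are built from $f_U$ and
$f_T$ alone:
\begin{align}
D&=f_T^e-\frac1{2\sinh r}\int_{y_-}^{y_+}\!dy\,f_T, &
J&=4(f_T^o)'-3f_T^o\coth r+9D,\nonumber\\
n_\pm&=-\frac{(f_U^\pm)'}{\sinh r}\pm\frac{e^{\mp r}f_U^o}{\sinh^2r}, &
\tau_\pm&=-\frac{(f_T^\pm)'}{\sinh r}+\frac{3e^{\mp r}D}{\sinh^2r},
\label{data}\\
A_\pm&=n_\pm+\tfrac13\tau_\pm, & B_\pm&=n_\pm-\tfrac23\tau_\pm .\nonumber
\end{align}
We also put $\kappa_\pm=e^{\mp r}/(3\sinh^2r)$.

\medskip\noindent{\bf Lemma.} {\em For every vertex there is a function $H(r)$,
tending to zero as $r\to0$ and as $r\to\infty$, such that}
\begin{gather}
\alpha_\pm^2=A_\pm\pm\kappa_\pm H,\qquad
\beta_\pm^2=B_\pm\mp2\kappa_\pm H,\label{sq}\\
H'=J+3\sinh r\,(\alpha_+\beta_--\alpha_-\beta_+).\label{ode}
\end{gather}

\noindent{\em Proof.} Fix $r$, and take $y$ in its window. Let $G(r,c)$ be the
part of the integral (\ref{rep}) which comes from momenta above $m\sinh r$. It
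is a polynomial in $y$, and hence in the variable $c$ belonging to $r$. Its
degree is at most that of $Q$, and $G(r,\pm1)=f^\pm(r)$. At fixed $y$ we have
$\partial c/\partial r=1-c\coth r$. Therefore
\begin{equation}
\sinh r\;Q=-\partial_rG-(1-c\coth r)\,\partial_cG,
\label{master}
\end{equation}
and at the ends of the window
\begin{equation}
Q(r,\pm1)=-\frac{(f^\pm)'}{\sinh r}
\pm\frac{e^{\mp r}}{\sinh^2r}\,\partial_cG(r,\pm1).
\label{ends}
\end{equation}

The polynomial $G_U$ is linear, $G_U=f_U^e+cf_U^o$. Eqs.~(\ref{QU}) and
(\ref{ends}) give $2\alpha_\pm^2+\beta_\pm^2=3n_\pm$.

The polynomial $G_T$ is cubic. Since $\int_{-1}^1Q_T\,dc=0$, momenta below
$m\sinh r$ do not contribute to the integral of $f_T$ over the window. Thus
$G_T$ and $f_T$ have the same mean there. The mean and the two end values leave
one coefficient free, which defines $H$:
\[
G_T=f_T^e-D+D\,P_2(c)+c\,f_T^o+\tfrac12(f_T^o-H)\,c(1-c^2).
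\]
Now $\partial_cG_T(r,\pm1)=H\pm3D$, so (\ref{ends}) gives
$\alpha_\pm^2-\beta_\pm^2=\tau_\pm\pm3\kappa_\pm H$. This proves (\ref{sq}).

Using the last relation in (\ref{QT}), the coefficient of $c^3$ in
(\ref{master}) reads
\[
\tfrac34\big[-2(f_T^o)'-6D+2H\coth r\big]-\tfrac32X\sinh r
=-\tfrac12(H-f_T^o)'+\tfrac32(H-f_T^o)\coth r .
\]
This is (\ref{ode}).

Finally, $H$ is the average of $\partial_cG_T$ at $c=\pm1$. By (\ref{vertex}),
$G_T\to0$ uniformly on $|c|\le1$ as $r\to\infty$, so its coefficients tend to
zero. For $r\to0$ we use $\partial_cG_T=\sinh r\,\partial_yG_T$ and
$|\partial_yG_T|\le\int_0^\infty dr\max_c|\partial_cQ_T|<\infty$.
\hfill\rule{2mm}{2mm}

\medskip
The four unknown functions are thus reduced to one first-order equation. For
the vertices (\ref{uw}) we have $X=0$, and the solution is a quadrature:
\begin{equation}
H(r)=4f_T^o+\int_0^r dr'\,\big(9D-3f_T^o\coth r'\big).
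\label{quad}
\end{equation}
The $D$-wave weight in the customary depolarization factor $1-\frac32w_D$ then
follows from (\ref{sq}) and (\ref{uw}):
\[
w_D=\frac49\int_0^\infty dr\,\sinh^2r\,\cosh r\;e^{-r}(\beta_+-\alpha_+)^2 .
\]
For an analytic vertex the square roots in (\ref{sq}) are taken positive near
$r=0$ and continued analytically.

\subsection{Uniqueness}

With $P$ waves present, eq.~(\ref{ode}) is nonlinear and singular at $r=0$. Its
linearization there has a solution proportional to $r^3$, so the initial value
$H(0)=0$ cannot be used to prove uniqueness. We use instead a monotonicity
property.

\medskip\noindent{\bf Theorem 1.} {\em Two analytic vertices with the same $f_U$
and $f_T$ on $0<y<y_0$ are identical. In particular, they have the same $f_L$
and $f_\perp$.}

\medskip\noindent{\em Proof.} Mark the second vertex by a tilde. The functions
$f^+_{U,T}$ of the two vertices agree for all $r$, and the $f^-_{U,T}$ agree for
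$r<\ln y_0$. The coefficients of $G$, as a polynomial in $y$, have analytic
derivatives in $r$. Hence $f^-_{U,T}$ are analytic, and they too agree for all
$r$. So $A_\pm$, $B_\pm$ and $J$ are common to both vertices.

Put $\delta=H-\tilde H$. By (\ref{ode}),
\begin{equation}
\delta'=3\sinh r\,(\Delta_1+\Delta_2),\qquad
\Delta_1=\alpha_+\beta_--\tilde\alpha_+\tilde\beta_-,\quad
\Delta_2=\tilde\alpha_-\tilde\beta_+-\alpha_-\beta_+ .
\label{diff}
\end{equation}
By (\ref{sq}), wherever $\delta>0$ we have
\begin{equation}
|\alpha_+|>|\tilde\alpha_+|,\qquad|\beta_-|>|\tilde\beta_-|,\qquad
|\tilde\alpha_-|>|\alpha_-|,\qquad|\tilde\beta_+|>|\beta_+| .
\label{order}
\end{equation}

All eight amplitudes are positive on some interval $[0,r_0]$. Suppose that
$\delta(r_1)\ne0$ for some $0<r_1\le r_0$. Exchanging the vertices if necessary,
we take $\delta(r_1)>0$. As long as $\delta$ remains positive, the four
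amplitudes on the left sides of (\ref{order}) cannot vanish, so they remain
positive. Then $\Delta_1>0$ and $\Delta_2>0$, whatever the signs of the other
four, and $\delta$ increases. Thus $\delta(r)\ge\delta(r_1)$ for all $r>r_1$.
This contradicts $\delta(\infty)=0$.

Hence $\delta=0$ on $(0,r_0]$. The vertices coincide there by (\ref{sq}), and
everywhere by analyticity. \hfill\rule{2mm}{2mm}

\medskip\noindent{\bf Corollary.} {\em Suppose that (\ref{conv1}) and
(\ref{conv2}) hold with some unknown analytic vertex, that the nucleon SFs are
integrable on every interval $[x_0,1]$ with $x_0>0$, and that $F_2^N$ and
$g_1^D$ are not zero almost everywhere. Then $F_2^N$, $F_2^D$, $b_2^D$, $g_1^D$
and $g_1^p$ determine $g_1^n$ almost everywhere.}

\medskip\noindent{\em Proof.} Put $x=y_0e^{-\xi}$ and $y=y_0e^{-\eta}$. Each
integral in (\ref{conv1}) and (\ref{conv2}) takes the form
$\int_0^\xi d\eta\,k(\eta)\,g(\xi-\eta)$, with $k$ and $g$ locally integrable on
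$[0,\infty)$. By Titchmarsh's theorem~\cite{tit}, such a convolution vanishes for
almost all $\xi>0$ only if one of its factors vanishes almost everywhere. So
(\ref{conv1}) determines $f_U$ and $f_T$. Theorem~1 gives $f_L$, which is nonzero
because $g_1^D$ is. Titchmarsh's theorem then determines $g_1^N$, and
$g_1^n=2g_1^N-g_1^p$. \hfill\rule{2mm}{2mm}

\medskip
Neither a model kernel nor analyticity of the nucleon SF, both used in
ref.~\cite{ku}, is needed for this conclusion. The tensor data cannot be
dropped: for the vertices (\ref{uw}), $f_U$ depends only on $u^2+w^2$ and leaves
$w_D$ free. Since the vertex itself is recovered, so is every other kernel built
from it, including the finite-$Q^2$ kernels needed in the resonance region.

\subsection{Stability}

The proof of Theorem~1 uses analytic continuation, which gives no control of
errors. A feature of the physical deuteron lets us avoid it. In realistic wave
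functions, $u-w/\sqrt2$ changes sign near $0.3$~GeV while $u+\sqrt2w$ is still
positive. This is the momentum at which the tagged tensor asymmetry reaches its
bounds~\cite{cw}. The node can replace the condition at infinity.

Fix $\lambda>0$ and $R<\ln y_0$, which allows momenta up to about $0.7$~GeV. We
call a vertex {\em nodal} if there are points $r_\pm\in[\lambda,R]$ such that on
$[0,R]$
\begin{equation}
\lambda\le\beta_\pm(r)\le\lambda^{-1},\qquad
\lambda\le\frac{\alpha_\pm(r)}{r_\pm-r}\le\lambda^{-1}\quad(r\ne r_\pm).
\label{nodal}
\end{equation}
The positions of the nodes need not be known, and analyticity is not assumed.

\medskip\noindent{\bf Theorem 2.} {\em Let the kernels $f_U$ and $f_T$ of two
nodal vertices, and their first derivatives, differ by at most
$\varepsilon\le\frac12$ on the window $[y_-(R),y_+(R)]$. Then on this window,
for $i=L,\perp$,
\begin{equation}
|f_i-\tilde f_i|\le C\,\varepsilon\ln(1/\varepsilon)+3\max_\pm f_U^\pm(R),
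\label{stab}
\end{equation}
where $C$ depends only on $\lambda$. If $\varepsilon=0$, the vertices coincide
on $[0,R]$.}

\medskip\noindent{\em Proof.} The constant $C$ may change from line to line. The
differences of $f^o_{U,T}$ and of $D$ are $O(\varepsilon r)$. By (\ref{data}),
those of $A_\pm$ and $B_\pm$ are $O(\varepsilon/r)$, and that of $J$ is
$O(\varepsilon)$. Since $\kappa_\pm$ is comparable to $r^{-2}$,
\begin{gather}
\alpha_\pm^2-\tilde\alpha_\pm^2=\kappa_\pm(\pm\delta+\ldots),\qquad
\beta_\pm^2-\tilde\beta_\pm^2=2\kappa_\pm(\mp\delta+\ldots),\label{pert}\\
\delta'=3\sinh r\,(\Delta_1+\Delta_2)+\ldots,\nonumber
\end{gather}
where each omitted term is at most $\epsilon_0=C\varepsilon$ in modulus.

(i) {\em Outside the nodes.} Wherever $\delta>\epsilon_0$, the inequalities
(\ref{order}) hold. There $\Delta_1$ has the sign of $\alpha_+$, and $\Delta_2$
has the sign of $\tilde\alpha_-$. In particular, $\delta\le\epsilon_0$ at $r_+$
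and at $\tilde r_-$. Call these two points $\rho_1\le\rho_2$. On the set where
$\delta>\epsilon_0$, we have $\delta'\ge-\epsilon_0$ for $r<\rho_1$ and
$\delta'\le\epsilon_0$ for $r>\rho_2$. Integrating away from $\rho_1$ and
$\rho_2$ gives $\delta\le(1+R)\epsilon_0$ outside $(\rho_1,\rho_2)$. Exchanging
the vertices gives the same bound for $-\delta$ outside the open interval between
$\tilde r_+$ and $r_-$.

(ii) {\em Positions of the nodes.} By (i), $|\delta|\le C\varepsilon$ at the
smallest and at the largest of the four nodes. At each of these two points one
amplitude vanishes, so by (\ref{pert}) its counterpart in the other vertex is
$O(\sqrt\varepsilon)$. By (\ref{nodal}), the node of the counterpart lies within
$C\sqrt\varepsilon$. If the two extreme nodes have different subscripts, this
bounds both $|r_+-\tilde r_+|$ and $|r_--\tilde r_-|$. If they have the same
subscript, the other pair lies between them. In either case, the intervals
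$E_\pm$ between $r_\pm$ and $\tilde r_\pm$ have length at most
$C\sqrt\varepsilon$.

(iii) {\em Between the nodes.} Let $\rho_1<r<\rho_2$ and $\delta>\epsilon_0$. On
$E_+$, (\ref{nodal}) gives $|\Delta_1|\le C\sqrt\varepsilon$. Off $E_+$, the two
terms of $\Delta_1$ have the same sign, so
\[
|\Delta_1|\le
\frac{|\alpha_+^2\beta_-^2-\tilde\alpha_+^2\tilde\beta_-^2|}{|\alpha_+\beta_-|}
\le\frac{C\delta}{|r-r_+|}.
\]
The same holds for $\Delta_2$, with $E_-$ and $\tilde r_-$. Of $\Delta_1$ and
$\Delta_2$, the one associated with $\rho_1$ is negative and the other is
positive. Hence $\varphi=\max(\delta,\epsilon_0)$ satisfies, almost everywhere,
\[
-\frac{C\varphi}{r-\rho_1}-v\le\varphi'\le\frac{C\varphi}{\rho_2-r}+v .
\]
Here $v=\epsilon_0+C\sqrt\varepsilon$ on $E_+\cup E_-$ and $v=\epsilon_0$
elsewhere, so that $\int v\,dr\le C\varepsilon$. Integrate the upper inequality
from $\rho_1$ to the midpoint, and the lower one backwards from $\rho_2$ to the
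midpoint. Gronwall's inequality gives
$\varphi\le2^C(\epsilon_0+\int v\,dr)$. Together with (i) and the exchange of
vertices, this proves $|\delta|\le C\varepsilon$ on $(0,R]$.

(iv) {\em The kernels.} By (\ref{pert}), the squared amplitudes now differ by at
most $C\varepsilon/r^2$. Thus
$|\beta_\pm-\tilde\beta_\pm|\le C\min(1,\varepsilon/r^2)$, and the same holds for
$\alpha_\pm$ when $r\le\lambda/2$. For $r\ge\lambda/2$, treating $E_\pm$
separately as in (iii), we get
\[
|\alpha_\pm-\tilde\alpha_\pm|\le
C\min\big(\sqrt\varepsilon,\;\varepsilon/|r-r_\pm|\big).
\]
Each of these bounds, integrated with $\sinh r\,dr$, is at most
$C\varepsilon\ln(1/\varepsilon)$, and each vanishes as $\varepsilon\to0$. By
(\ref{QL}) and (\ref{QP}), this controls the contribution of $r\le R$ to
$f_i-\tilde f_i$. By (\ref{pos}), the contribution of $r>R$ to $f_i$ is at most
$\frac32G_U(R,c)\le\frac32\max_\pm f_U^\pm(R)$ in modulus. The same bound holds
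for $\tilde f_i$ up to $O(\varepsilon)$. This proves (\ref{stab}).
\hfill\rule{2mm}{2mm}

\medskip
The last term of (\ref{stab}) is the unpolarized kernel far from its peak, near
$y=0$ and $y=1.5$ for the largest $R$. Three limitations matter for an
application to data:
\begin{enumerate}
\item Theorem~2 concerns the step from kernels to kernels, and its constant is
not optimized. Unfolding the kernels from the SFs is a separate, ill-conditioned
problem~\cite{kmk}, and the Corollary uses all $x$, including $x>1$.
\item $F_2^N$ must be known independently, for example from charged-current
scattering on hydrogen or from unpolarized spectator tagging.
\item All statements are made within (\ref{def})--(\ref{conv2}). Meson currents,
shadowing, multi-particle spectators and off-shell deformation of the nucleon
must be subtracted first. This is a real restriction, since convolution
calculations do not reproduce the HERMES data on $b_1$~\cite{cao,cdks}. For the
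same reason there is no conflict with the unobservability of $w_D$ in the
presence of exchange currents~\cite{friar}.
\end{enumerate}

\section{Other spin-dependent structure functions}

\subsection{Tensor SFs, $b_{1,2}^D$}

In refs.~\cite{ku,ukk,ub} the covariant convolution is said to satisfy both sum
rules of ref.~\cite{et}, which for the kernel read $\int dy\,f_T=0$ and
$\int dy\,yf_T=0$. We can evaluate both integrals exactly. In (\ref{rep}), use
$y=y_0-\cosh r+c\sinh r$ and
$\int_{-1}^1c^2P_2\,dc=\int_{-1}^1c^2(1-c^2)\,dc=\frac4{15}$. Provided the second
integral converges absolutely,
\begin{align}
\int_{-\infty}^{y_0}\!dy\,f_T&=0,\nonumber\\
\int_{-\infty}^{y_0}\!dy\,yf_T&=\frac2{15}\int_0^\infty\!dr\,\sinh^3r\;
\big(\alpha_+^2-\beta_+^2-\alpha_-^2+\beta_-^2+3X\big).\label{sr}
\end{align}
The physical integrals omit $y<0$, a region reached only by momenta above about
$0.7$~GeV. For a vertex (\ref{uw}) which vanishes at such momenta,
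\begin{equation}
\int_0^{y_0}\!dx\,b_2^D=-\frac15\int_0^1\!dx\,F_2^N\;
\int_0^\infty\!dp\,\frac{p^4}{m\omega}\,w\,(2\sqrt2\,u+w).
\label{sr2}
\end{equation}
This is strictly negative if, for example, $u,w\ge0$ and $w\not\equiv0$. Such a
vertex is fully covariant, so covariance does not imply the second sum rule.

The argument of refs.~\cite{ukk,ub} identifies $\int dy\,yf_M$ with the trace of
the nucleon energy-momentum tensor. The operator involved is in fact its $++$
component, whose $33$ part depends on $M$. Conservation removes this dependence
only in the sum over all constituents, as was noted for quarks and gluons in
ref.~\cite{et2}. The residue of order $10^{-3}$ found in the BS calculation of
ref.~\cite{ub} therefore need not be a numerical error.

\subsection{Chiral-odd SF $h_1^D$}

Theorems~1 and~2 already fix the kernel of $h_1^D$. If $f_L$ is known as well,
no differential equation has to be solved. Define
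\[
Z_\pm=\pm f_L^o-e^{\pm r}\big[(f_L^\pm)'\sinh r+A_\pm\sinh^2r\big],\qquad
K=\tfrac14(Z_++Z_-).
\]

\noindent{\bf Theorem 3.} {\em For every vertex, $H=\frac32(Z_+-Z_-)$ and
\begin{equation}
\alpha_\pm\beta_\mp\,\sinh r=-(f_L^e+K)'-f_L^o\pm\tfrac16(H'-J).
\label{prod}
\end{equation}
Consequently $f_U$, $f_T$ and $f_L$ obey the two identities}
\begin{equation}
\big[(f_L^e+K)'+f_L^o\mp\tfrac16(H'-J)\big]^2
=\sinh^2r\,(A_\pm\pm\kappa_\pm H)(B_\mp\pm2\kappa_\mp H).
\label{ident}
\end{equation}

\noindent{\em Proof.} The polynomial $G_L$ is quadratic, so
$G_L=f_L^e+cf_L^o+k(r)(1-c^2)$ for some function $k$. By (\ref{QL}) and
(\ref{ends}),
\[
\alpha_\pm^2=-\frac{(f_L^\pm)'}{\sinh r}
+\frac{e^{\mp r}(\pm f_L^o-2k)}{\sinh^2r}.
\]
Comparison with (\ref{sq}) gives $2k\pm\frac13H=Z_\pm$. Thus $k=K$, and $H$ is as
stated. At $c=0$, eq.~(\ref{master}) reads
\[
\tfrac12(\alpha_+\beta_-+\alpha_-\beta_+)\sinh r=-(f_L^e+K)'-f_L^o .
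\]
Combining this with (\ref{ode}) gives (\ref{prod}). Squaring and using
(\ref{sq}) gives (\ref{ident}). \hfill\rule{2mm}{2mm}

\medskip
For $r<\ln y_0$ these formulae involve only physical values of $y$.
Eqs.~(\ref{sq}) and (\ref{prod}) determine each of the vectors
$(\alpha_+,\beta_-)$ and $(\alpha_-,\beta_+)$ up to a sign. Continuity from $r=0$
fixes the signs as long as neither vector vanishes, which is guaranteed on
$[0,R]$ for a nodal vertex. Eqs.~(\ref{rep}) and (\ref{QP}) then give $f_\perp$
explicitly, up to the tail bounded in Theorem~2.

The identities (\ref{ident}) are the inclusive counterpart of the circle
relation of ref.~\cite{kps}, and they remain exact for arbitrary $P$ waves. A
violation of them could not be repaired by any change of the vertex, and would
signal a failure of the convolution approximation (\ref{def})--(\ref{conv2})
itself.

\section{Brief conclusion}

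We have studied the covariant convolution formulae of the deuteron for a general
vertex. Within this approximation: (i) the kernels of $F_2^D$ and $b_2^D$
determine an analytic vertex uniquely, so that $g_1^n$ is fixed by measurable
functions alone; (ii) the node of the deuteron wave function makes the
determination of the $g_1^D$ and $h_1^D$ kernels stable; (iii) the three
inclusive kernels obey two exact identities; and (iv) the integral of $b_2^D$ is
governed by (\ref{sr}) and does not vanish in general. An application to data
will require precise measurements of the tensor SFs at large $x$, and has not
been attempted here.

\end{document}
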